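\documentclass[11pt,fleqn]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathfrak E}
\newcommand{\m}{\mathfrak m}
\newcommand{\ur}{u_{\rm rad}^\delta}
\newcommand{\Q}{\mathfrak Q_{\rm rad}^\delta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Stable degree-one anisotropic vortices]{On the stable degree-one solutions of an anisotropic Ginzburg-Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all stable entire solutions, of degree one and finite potential energy, of
\begin{align*}
-\Delta u-\delta(\partial_1+i\partial_2)^2\bar u=(1-|u|^2)u,\qquad 0<|\delta|<1.
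\end{align*}
The radial solution $f(r)e^{i\theta}$ is nondegenerately stable exactly for $\delta\in(-1,0]$. This extends the range found by Lamy and Z\'u\~niga, and corrects their assertion of instability near $\delta=-1$. For every $\delta\in(-1,0)$ we prove that, up to sign and translations, no other such solution is stable. The proof rests on a sharp lower bound for the potential energy of solutions of nonzero degree. We also show that, for any anisotropy, nonconstant entire minimizers have finite potential energy and degree $\pm1$.
\end{abstract}

\maketitle

\section{Introduction}

For maps $u\colon\R^2\to\C\simeq\R^2$ and a parameter $\delta\in(-1,1)$, let
\begin{align*}
\E[u]=\int\frac12|\nabla u|^2+\frac\delta2\left((\dv u)^2-(\curl u)^2\right)+\frac14(1-|u|^2)^2\,dx.
\end{align*}
This energy models defects in liquid crystals whose splay and bend constants differ \cite{CP,CVDK}. By a solution we mean a map $u\in H^1_{loc}(\R^2;\C)$ satisfying the associated equation
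\begin{align}\label{eq:GL}
-\Delta u-\delta(\partial_1+i\partial_2)^2\bar u=(1-|u|^2)u\qquad\text{in }\R^2.
\end{align}
It is \emph{stable} if the second variation of $\E$ at $u$ is nonnegative on $C_c^\infty(\R^2;\C)$, and an \emph{entire minimizer} if no compactly supported perturbation lowers its energy. It has \emph{finite potential energy} if $1-|u|^2\in L^2(\R^2)$. In that case $|u|\to1$ at infinity, and the \emph{degree} of $u$ is its winding number on large circles.

Let $U=f(r)e^{i\theta}$ be the classical vortex, whose profile is the unique positive solution \cite{CEQ,HH} of
\begin{align}\label{eq:f}
f''+\frac{f'}r-\frac f{r^2}=-(1-f^2)f,\qquad f(0)=0,\quad f(+\infty)=1.
\end{align}
Then $\ur(x)=U(x/\sqrt{1+\delta})$ solves \eqref{eq:GL}. The second variation at $\ur$ is
\begin{align*}
\Q[v]=\int_{\R^2}|\nabla v|^2+\delta\left((\dv v)^2-(\curl v)^2\right)-(1-|\ur|^2)|v|^2+2(\ur\cdot v)^2\,dx.
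\end{align*}
It is defined on
\begin{align*}
\mathcal H=\Big\{v\in H^1_{loc}(\R^2;\C)\colon\int_{\R^2}|\nabla v|^2+\frac{|v|^2}{1+r^2}+(e^{i\theta}\cdot v)^2\,dx<\infty\Big\},
\end{align*}
and vanishes on $K_0=\operatorname{span}\{\partial_1\ur,\partial_2\ur\}$.

We rely on two facts about the isotropic case $\delta=0$. The form $\mathfrak Q^0_{\rm rad}$ is positive on $\mathcal H\setminus K_0$ \cite{M95,DFK}, and $U$ is an entire minimizer \cite{M96,Sh}. In that case it is also known that, up to symmetries, $U$ is the only degree-one solution with finite potential energy \cite{M96}, the only nonconstant entire minimizer \cite{Sh,Sa,M96}, and the only nonconstant stable solution with $|u|\to1$ \cite{LiuZhao}.

For $\delta\ne0$, Lamy and Z\'u\~niga \cite{LZ} proved that $\ur$ is nondegenerately stable if $-1/\sqrt5\le\delta\le0$ and unstable if $\delta>0$. Their main theorem also asserts that stability is lost at some $\delta_1\in(-1,0)$. We show that there is no such threshold, and that stability in fact characterizes $\ur$, with no symmetry assumption.

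\begin{theorem}\label{t:main}
The following statements hold.
\begin{itemize}
\item For every $\delta\in(-1,0]$, $\ur$ is an entire minimizer, and
\begin{align*}
\Q[v]>0\qquad\text{for all }v\in\mathcal H\setminus K_0.
\end{align*}
\item For every $\delta\in(-1,0)$, any stable solution of \eqref{eq:GL} with finite potential energy and degree one is equal to $\pm\ur(\cdot-a)$ for some $a\in\R^2$.
\end{itemize}
\end{theorem}

\begin{remark}
The range is optimal, by the instability for $\delta>0$ proved in \cite[\S3.2]{LZ}. Since $(\delta,u)\mapsto(-\delta,iu)$ preserves $\E$, all our results have counterparts for $\delta>0$, with $iu^{-\delta}_{\rm rad}$ in place of $\ur$.
\end{remark}

\begin{remark}
The first item contradicts the instability for $\delta\approx-1$ stated in \cite{LZ}. In \S4.2 of the arXiv version, a coefficient $\alpha_n^\delta(r)$ is expanded up to $O(r^{-6})$, a test function is chosen where it is negative, and the mode $n$ is then taken large. However, the remainder contains the term $(1-\delta)(n+1)(f')^2$ and is not uniform in $n$. The test function and the constants therefore depend on $n$, and the last step fails.
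\end{remark}

The first item is a short consequence of the isotropic theory, once $\E$ is rewritten modulo a null Lagrangian as in \cite{CP,KLS}. The work lies in the second item. For $\delta=0$ one has the quantization $\int(1-|u|^2)^2=2\pi d^2$ in degree $d$ \cite{BMR}, but this fails for $\delta\neq0$ \cite{KLS}; see also \cite{CL} on the anisotropic far field. We replace it with a sharp inequality, which does not require stability.

\begin{theorem}\label{t:gap}
Let $\delta\in(-1,0)$, and let $u$ be a solution of \eqref{eq:GL} with finite potential energy and nonzero degree. Then
\begin{align*}
\int_{\R^2}(1-|u|^2)^2\,dx\ge2\pi(1+\delta),
\end{align*}
with equality if and only if $u=\pm\ur(\cdot-a)$ for some $a\in\R^2$.
\end{theorem}

For minimizers, no assumption at infinity is needed.

\begin{theorem}\label{t:min}
Let $\delta\in(-1,0)$. Every entire minimizer has finite potential energy. It is either a constant of modulus one, or of the form $\pm\ur(\cdot-a)$, or of degree $-1$.
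\end{theorem}

\begin{remark}
Golovaty, Mironescu and Sternberg \cite{GMS} constructed entire minimizers of negative degree for every $\delta$, and showed that their degree is $-1$ when $|\delta|$ is small. Theorem~\ref{t:min} removes this restriction. We do not prove uniqueness in degree $-1$, and we do not classify stable solutions of degree $d\ne1$.
\end{remark}

Like Mironescu's proof of symmetry \cite{M96}, our proof of Theorem~\ref{t:gap} studies the quotient $u/f$. We test the equation against $(rf'/f)u$. This writes the excess of potential energy as a sum of terms that are nonnegative after a translation, plus an anisotropic term which has no sign and whose coefficient blows up as $\delta\to-1$. That term would be positive for the multiplier $(1-|u|^2)u$. As $rf'/f$ is close to $1-f^2$, the difference can be controlled mode by mode, for all $\delta$ at once. The reverse inequality, for stable solutions of degree one, follows from a blow-down argument.

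Section~\ref{s:split} contains the basic identity and its Fourier splitting. The lower and higher modes are estimated in Sections~\ref{s:low} and~\ref{s:high}, and the far field is studied in Section~\ref{s:far}. The theorems are proved in Section~\ref{s:proof}. Appendix~\ref{a:f} establishes the bounds on $f$ that we need.

\section{Rescaling and Fourier splitting}\label{s:split}

Since $(\dv u)^2+(\curl u)^2=|\nabla u|^2+2\det\nabla u$, we have
\begin{align}\label{eq:null}
|\nabla u|^2+\delta\left((\dv u)^2-(\curl u)^2\right)=(1+\delta)|\nabla u|^2-2\delta(\curl u)^2+2\delta\det\nabla u.
\end{align}
Let $\delta\in(-1,0)$, and replace $u$ by $u(\sqrt{1+\delta}\,\cdot)$. Up to a null Lagrangian and the factor $1+\delta$, the energy becomes $\int L+F$, where
\begin{align*}
L=\frac12|\nabla u|^2+\frac\kappa2\omega^2,\quad F=\frac14W^2,\quad\omega=\curl u,\quad W=1-|u|^2,\quad\kappa=\frac{-2\delta}{1+\delta}>0,
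\end{align*}
and $\ur$ becomes $U$. We use this normalization from now on. Set $G=\nabla^\perp\omega=(-\partial_2\omega,\partial_1\omega)$, so that $\Delta u=\nabla\dv u+G$. The equation reads
\begin{align}\label{eq:EL}
\Delta u+\kappa G+Wu=0.
\end{align}
We write $\ip\cdot\cdot$ and $\|\cdot\|$ for the real inner product and the norm of $L^2(\R^2)$. Constants $C$ may depend on $\kappa$ and $u$.

\begin{lemma}\label{l:apriori}
Any solution of \eqref{eq:EL} is smooth, and bounded together with all its derivatives. If $W\in L^2$, then $W$ and $\nabla u$ tend to $0$ at infinity, and
\begin{align*}
\m:=|\nabla u|^4+|\nabla^2u|^2+|\nabla W|^2+W^2\in L^1(\R^2).
\end{align*}
\end{lemma}

\begin{proof}
Let $\eta$ be a cut-off function. Testing with $\eta^4u$ gives $\int\eta^4(|\nabla u|^2+|u|^4)\le C\int\eta^4+|\nabla\eta|^4$. So $u$ is bounded in $H^1$ uniformly on unit balls. The first claim follows by bootstrap, since the principal part of \eqref{eq:EL} is elliptic with constant coefficients.

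If $W\in L^2$, the interior estimate $\|\nabla^2u\|_{L^2(B_R)}\le C\|Wu\|+CR^{-2}\|u\|_{L^2(B_{2R})}$ gives $\nabla^2u\in L^2$. As $u$ is bounded, an integration by parts yields $\int\eta^4|\nabla u|^4\le C\int\eta^4|\nabla^2u|^2+|\nabla\eta|^4$, so $\nabla u\in L^4$. Then $\Delta W=-2|\nabla u|^2-2u\cdot\Delta u\in L^2$, hence $\nabla W\in L^2$. The limits at infinity follow from uniform continuity.
\end{proof}

Let $t=\ln r$, let a dot denote $d/dt$, and define
\begin{align*}
s=f^2,\qquad W_0=1-s,\qquad p=\frac{\dot f}f,\qquad q=p-W_0,\qquad\gamma=\frac{rq}{\sqrt p}.
\end{align*}
It is known that $0<f<1$ and $0<p<1$ \cite[Proposition~2.2]{INSZ}, that $f$ is an odd power series near $0$, and that $f=1-\frac12r^{-2}+O(r^{-4})$ and $f'=r^{-3}+O(r^{-5})$ at infinity \cite{CEQ,HH}. By \eqref{eq:f},
\begin{align}\label{eq:ric}
\dot s=2ps,\qquad\dot p=1-p^2-r^2W_0,\qquad\ddot p=-2p\dot p-2r^2(W_0-ps).
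\end{align}
In particular $p,\dot p,\ddot p=O(r^{-2})$ and $q=O(r^{-4})$ at infinity. Integrating $\frac d{dt}(\dot f^2-f^2-\frac12r^2W_0^2)=-r^2W_0^2$ gives $\|W_0\|^2=2\pi$. The next lemma is proved in Appendix~\ref{a:f}.

\begin{lemma}\label{l:f}
For all $r>0$,
\begin{align*}
W_0\le p\le\tfrac{11}7W_0,\quad r^2p\le\tfrac94,\quad\gamma\le\tfrac6{11}s,\quad\gamma\le\tfrac23(1-p),\quad s\sqrt p\le\tfrac{11}7rW_0.
\end{align*}
\end{lemma}

We will use twice a classical Poincar\'e inequality: for bounded $\phi\in C^1(0,1)$,
\begin{align}\label{eq:P}
\int_0^1|\phi|^2\,d\tau-\Big|\int_0^1\phi\,d\tau\Big|^2\le4\int_0^1\tau^2(1-\tau)^2|\phi'|^2\,d\tau.
\end{align}
To see this, take $\phi$ real with zero mean and set $\Phi=\int_0^\tau\phi\in H_0^1(0,1)$. Then $\int\phi^2=-\int\Phi\phi'$. Conclude with the Cauchy-Schwarz inequality and Hardy's inequality $\int\frac{\Phi^2}{4\tau^2(1-\tau)^2}\le\int(\Phi')^2$, whose Euler-Lagrange equation has the positive solution $\sqrt{\tau(1-\tau)}$.

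Until the end of Section~\ref{s:high}, $u$ is a solution of \eqref{eq:EL} with $W\in L^2$ and nonzero degree. Write
\begin{align*}
u=\sum_{k\in\mathbb Z}u_k(r)e^{ik\theta},\qquad w_k=\frac{u_k}f,\qquad\sigma=W-W_0=s-|u|^2.
\end{align*}
The function $f'(r)/(2\pi r)$ is a probability density on $\R^2$. By Lemma~\ref{l:apriori}, its convolution with $u$ differs from $u$ by $o(1)$ at infinity. This convolution thus has nonzero degree, and must vanish somewhere. After translating $u$ we may therefore assume
\begin{align}\label{eq:center}
\int_0^\infty u_0\,f'\,dr=0.
\end{align}
We introduce a quadratic form, and a norm on functions of $r$:
\begin{align*}
N[u]=\int_{\R^2}p\left(|\nabla u|^2-\Big(W_0-\frac{\dot p}{r^2}\Big)|u|^2\right)dx,\qquad|w|_*^2=2\pi\int_\R ps\,|w|^2\,dt.
\end{align*}

\begin{lemma}\label{l:split}
We have
\begin{align}\label{eq:id}
\frac12\|W\|^2-\pi=N[u]+\int_{\R^2}\Big(\frac12+p\Big)\sigma^2\,dx-\kappa\ip G{pu}.
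\end{align}
Moreover $N[u]=\sum_kN_k$, where $N_k=N[u_ke^{ik\theta}]$ satisfies
\begin{align}\label{eq:Nk}
N_0\ge0,\qquad N_k=|\dot w_k|_*^2+(k^2-1)|w_k|_*^2\quad\text{for }k\ne0.
\end{align}
\end{lemma}

\begin{proof}
The integrals converge because $p\in L^2$ and $\nabla u\in L^4$. The form $N$ splits because its coefficients are radial. We have
\begin{align*}
p|\dot u_k|^2=ps\left(|\dot w_k|^2-(p^2+2\dot p)|w_k|^2\right)+\frac d{dt}\left(p^2|u_k|^2\right),
\end{align*}
and $p^2+\dot p+r^2W_0=1$. This gives the formula for $N_k$ whenever $u_k(0)=0$, in particular for $k\ne0$. If $u_0$ vanishes near the origin, we take $s$ as variable and use $p\ge1-s$ and \eqref{eq:P}:
\begin{align*}
N_0=\pi\int_0^14p^2s^2|\partial_sw_0|^2-|w_0|^2\,ds\ge-4\pi\Big|\int_0^\infty u_0f'\,dr\Big|^2.
\end{align*}
Points have zero $H^1$ capacity, so this lower bound on $N_0$ extends to general $u_0$. Hence $N_0\ge0$ by \eqref{eq:center}.

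Testing \eqref{eq:EL} with $pu$ gives $\frac12\|W\|^2=J[u]-\kappa\ip G{pu}$, where
\begin{align*}
J[u]=\int_{\R^2}p|\nabla u|^2-\frac12\Delta p\,|u|^2-pW|u|^2+\frac12W^2\,dx.
\end{align*}
In particular $J[U]=\pi$. Next,
\begin{align*}
\tfrac12W^2-pW|u|^2=\tfrac12W_0^2-pW_0s+(W_0+pW_0-ps)\sigma+(\tfrac12+p)\sigma^2,
\end{align*}
and $\frac12\Delta p+W_0+pW_0-ps=p(W_0-\dot p/r^2)$ by \eqref{eq:ric}. Therefore $J[u]-J[U]=N[u]-N[U]+\int(\frac12+p)\sigma^2$. Since $N[U]=0$ by \eqref{eq:Nk}, this proves \eqref{eq:id}.
\end{proof}

The last term in \eqref{eq:id} couples the indices $k=1\pm n$. Write $\omega=\sum_n\omega_n(r)e^{in\theta}$, and
\begin{align*}
G_0=\nabla^\perp\omega_0,\qquad G_n=\nabla^\perp\left(\omega_ne^{in\theta}+\omega_{-n}e^{-in\theta}\right)\quad(n\ge1).
\end{align*}
These fields are divergence-free and mutually orthogonal, and $G_n$ contains only the frequencies $1\pm n$. For $n\geq 0$ let $g_n=\|G_n\|$, and define $\nu_n\ge0$ and $I_n$ by
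\begin{align*}
\nu_0^2&=N_1,&I_0&=\ip{G_0}{(p-\tfrac97W_0)u},\\
\nu_n^2&=N_{1+n}+N_{1-n},&I_n&=\ip{G_n}{qu}\qquad(n\ge1).
\end{align*}
The next two sections prove that
\begin{align}\label{eq:modes}
I_0\le\tfrac{44}{49}g_0\nu_0+\tfrac27g_0^2,\qquad I_n\le g_n\nu_n+\tfrac9{11}g_n^2\quad(n\ge1).
\end{align}

Two observations will be needed. First, $\omega=\operatorname{Im}\{(\partial_1-i\partial_2)u\}$ gives
\begin{align}\label{eq:Om}
\Omega_n:=\frac{2ir\omega_n}f=\dot w_{1+n}+(1+n+p)w_{1+n}-\overline{\left(\dot w_{1-n}+(1-n+p)w_{1-n}\right)}.
\end{align}
Keeping only angular derivatives, we have $g_n^2\ge4\pi n^2\int|\omega_n|^2dt$. Since $r^2p\le9/4$,
\begin{align}\label{eq:Omb}
|\Omega_n|_*\le\frac3{\sqrt2\,n}\,g_n\qquad(n\ge1).
\end{align}
Second,
\begin{align}\label{eq:half}
\big|\ip{G_n}{qu_ke^{ik\theta}}\big|\le\frac{g_n}{\sqrt2}\,|\gamma w_k|_*\qquad(k\ne1).
\end{align}
Indeed, $v=qu_ke^{ik\theta}$ satisfies $\|v\|=|\gamma w_k|_*$. Let $\mathbb P$ be the orthogonal projection onto divergence-free fields. Multiplication by $i$ exchanges divergence-free and curl-free fields, so $\|\mathbb Pv\|^2+\|\mathbb P(iv)\|^2=\|v\|^2$. Moreover $\mathbb P$ commutes with the isometries $v\mapsto e^{-i\alpha}v(e^{i\alpha}\cdot)$, which multiply our $v$ by $e^{i(k-1)\alpha}$. Hence $\|\mathbb P(iv)\|=\|\mathbb Pv\|$, and \eqref{eq:half} follows.

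\section{Study of the lower modes $I_0$ and $I_1$}\label{s:low}

\subsection{Estimate of $I_0$}

Let $\beta=\operatorname{Im}w_1$, $b=f\beta$ and $A=\|W_0b\|$. Then $\omega_0=b'+b/r$ and $G_0=\omega_0'\,ie^{i\theta}$. Lemma~\ref{l:f} gives $|p-\frac97W_0|\le\frac27W_0$, so $I_0\le\frac27g_0A$. By \eqref{eq:f},
\begin{align*}
\omega_0'=-W_0b+\frac1{r^2f}\frac d{dt}(s\dot\beta).
\end{align*}
Multiply by $W_0b$ and integrate over $\R^2$. The boundary term $W_0s\beta\dot\beta$ vanishes at both ends, so
\begin{align*}
A^2=-\ip{\omega_0'}{W_0b}+2\pi\int_\R2ps^2\beta\dot\beta-W_0s\dot\beta^2\,dt\le g_0A+2|s\beta|_*\,\nu_0.
\end{align*}
The last bound in Lemma~\ref{l:f} gives $|s\beta|_*\le\frac{11}7A$. Thus $A\le g_0+\frac{22}7\nu_0$, which proves \eqref{eq:modes} for $n=0$.

\subsection{Estimate of $I_1$}

We take $f\in(0,1)$ as variable, so that $df=pf\,dt$. Using $\gamma^2\le(\frac6{11})^2f$, then \eqref{eq:center} and \eqref{eq:P}, and the inequality $4f^2(1-f)^2\le fW_0^2\le fp^2$, we get
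\begin{align*}
|\gamma w_0|_*^2=2\pi\int_0^1\frac{\gamma^2}f|u_0|^2\,df\le\Big(\frac6{11}\Big)^22\pi\int_0^1fp^2|\partial_fu_0|^2\,df=\Big(\frac6{11}\Big)^2|\dot w_0+pw_0|_*^2.
\end{align*}
By \eqref{eq:Om} and \eqref{eq:Omb}, $|\dot w_0+pw_0|_*\le|\dot w_2|_*+3|w_2|_*+\frac3{\sqrt2}g_1$. Also $|\gamma w_2|_*\le\frac6{11}|w_2|_*$. So \eqref{eq:half} gives
\begin{align*}
I_1\le\frac{6g_1}{11\sqrt2}\Big(|\dot w_2|_*+4|w_2|_*+\frac3{\sqrt2}g_1\Big)\le\frac{\sqrt{114}}{11}\,g_1\sqrt{N_2}+\frac9{11}g_1^2,
\end{align*}
where we used $(|\dot w_2|_*+4|w_2|_*)^2\le(1+\frac{16}3)N_2$. Since $114<121$ and $N_2\le\nu_1^2$, this proves \eqref{eq:modes} for $n=1$.

\section{Study of the higher modes $I_n$ for $n\ge2$}\label{s:high}

\subsection{Estimate of $I_2$}

The form $N_{-1}$ does not control $w_{-1}$, but \eqref{eq:Om} and \eqref{eq:Omb} give
\begin{align*}
|(1-p)w_{-1}|_*\le|\dot w_{-1}|_*+|\dot w_3|_*+|(3+p)w_3|_*+\frac3{2\sqrt2}g_2.
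\end{align*}
Let $B=|(3+p)w_3|_*+|(1-p)w_3|_*$. We have $(a+b)^2\le\frac54a^2+5b^2$, and $\frac54(3+p)^2+5(1-p)^2\le20$ on $[0,1]$ by convexity. Hence $B^2\le20|w_3|_*^2$. From \eqref{eq:half}, the bound $\gamma\le\frac23(1-p)$ and $\nu_2^2=|\dot w_{-1}|_*^2+|\dot w_3|_*^2+8|w_3|_*^2$, we obtain
\begin{align*}
I_2&\le\frac{\sqrt2}3g_2\Big(|\dot w_{-1}|_*+|\dot w_3|_*+B+\frac3{2\sqrt2}g_2\Big)\\
&\le\frac{\sqrt2}3\Big(2+\frac{20}8\Big)^{1/2}g_2\nu_2+\frac12g_2^2=g_2\nu_2+\frac12g_2^2.
\end{align*}

\subsection{Estimate of $I_n$ for $n\ge3$}

Both indices $k=1\pm n$ satisfy $|k|\ge2$, so $|\gamma w_k|_*^2\le|w_k|_*^2\le N_k$. Then \eqref{eq:half} gives $I_n\le g_n\nu_n$. This completes the proof of \eqref{eq:modes}.

\section{Study of the far field}\label{s:far}

Let $u$ solve \eqref{eq:EL}. Set $P_j=\partial L/\partial(\partial_ju)$, that is, $P_1=\partial_1u+\kappa\omega e_2$ and $P_2=\partial_2u-\kappa\omega e_1$. The stress tensor
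\begin{align*}
T_{jk}=(L+F)\delta_{jk}-P_j\cdot\partial_ku
\end{align*}
satisfies $\sum_j\partial_jT_{jk}=0$ and $\operatorname{tr}T=2F$. With $P_r=\sum_jx_jP_j/r$, this gives the Pohozaev identity (compare \cite{KLS,GMS})
\begin{align}\label{eq:poho}
\frac12\int_{B_R}W^2=R\int_{\partial B_R}\left(L+F-P_r\cdot\partial_ru\right).
\end{align}

\subsection{Decay at infinity}

The next lemma implies that the energy grows at most logarithmically. Such a bound was obtained in \cite{BMR} for $\delta=0$, and in \cite{KLS} for equivariant minimizers with $|\delta|<2/\sqrt3-1$.

\begin{lemma}\label{l:decay}
If $W\in L^2$, then $M(R):=\int_{|x|>R}\m\le CR^{-2}$ for all $R\ge1$.
\end{lemma}

\begin{proof}
Let $R_0$ be large and let $0\le\eta\le1$ be a cut-off function supported in $\{|x|>R_0\}$. Differentiate \eqref{eq:EL}, test with $\eta^4\partial_ju$ and sum over $j$:
\begin{align*}
\int\eta^4\Big(|\nabla^2u|^2+\frac12|\nabla W|^2\Big)\le\int\eta^4W|\nabla u|^2+C\int\eta^3|\nabla\eta||\nabla u||\nabla^2u|.
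\end{align*}
Where $|u|\ge1/2$, equation \eqref{eq:EL} gives $|W|\le C|\nabla^2u|$. By Young's inequality,
\begin{align}\label{eq:boch}
\int\eta^4\m\le C\int\eta^4|\nabla u|^4+C\int|\nabla\eta|^4.
\end{align}
The matrix $(P_j\cdot\partial_ku)$ has trace $2L$, so $\det T=F^2-L^2+\det(P_1,P_2)\det\nabla u$. Where $|u|\ge1/2$ we have $|\det\nabla u|\le C|\nabla W||\nabla u|$. Since $W$ and $\nabla u$ tend to $0$,
\begin{align*}
|\nabla u|^4\le4L^2\le-4\det T+o(1)\,\m\qquad\text{as }|x|\to\infty.
\end{align*}
Choose $Z\colon\R^2\to\R^2$ with $T_{1k}=\partial_2Z_k$ and $T_{2k}=-\partial_1Z_k$. Then $\det T=\det\nabla Z$ and $|\nabla Z|^2\le C\m$. We insert this in \eqref{eq:boch} and integrate the Jacobian by parts. For $R_0$ large enough we obtain
\begin{align}\label{eq:cacc}
\int\eta^4\m\le C\int|\nabla\eta|^2|Z|^2+C\int|\nabla\eta|^4.
\end{align}

To estimate $Z$, let $S_j=P_j\cdot iu$, so that $|S|\le C|\nabla u|$. By \eqref{eq:EL}, $\dv S=\kappa\omega\dv u$. Hence
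\begin{align*}
\dv Z=T_{12}-T_{21}=-\dv S,\qquad\curl Z=-2F.
\end{align*}
Since $S\in L^4$ and $F\in L^{4/3}$, the Calder\'on-Zygmund and Hardy-Littlewood-Sobolev inequalities show that
\begin{align*}
Z^*=-\nabla\Delta^{-1}\dv S-2\nabla^\perp\Delta^{-1}F\in L^4.
\end{align*}
The field $Z-Z^*$ is harmonic. As $\nabla Z\in L^2$ and $Z^*\in L^4$, the mean value property shows that its gradient vanishes. So we may take $Z=Z^*$.

Split $S$ and $F$ into their parts inside and outside $B_R$. On $B_{4R}\setminus B_{2R}$, the inner parts contribute at most $CR^{-2}\int_{B_R}|\nabla u|+CR^{-1}$ to $|Z|$. The outer parts contribute a field of $L^4$ norm at most $C(M(R)^{1/4}+M(R)^{3/4})\le CM(R)^{1/4}$. Because $Z\in L^4$, we may use \eqref{eq:cacc} with $\eta=0$ in $B_{2R}$ and $\eta=1$ outside $B_{4R}$. For $R\ge R_0$ this gives
\begin{align*}
M(4R)\le CR^{-2}\Big(1+R^{-2}\Big(\int_{B_R}|\nabla u|\Big)^2+R\,M(R)^{1/2}\Big).
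\end{align*}

Suppose that $M(R)\le AR^{-\beta}$ for all $R\ge1$, with $A\ge1$ and $0\le\beta\le2$. H\"older's inequality on dyadic annuli gives $\int_{B_R}|\nabla u|\le CA^{1/4}R^{3/2-\beta/4}$. Since $M$ is bounded, we deduce
\begin{align*}
M(R)\le CA^{1/2}R^{-1-\beta/2}\qquad\text{for all }R\ge1,
\end{align*}
with $C\geq 1$ independent of $A$ and $\beta$. Iterating from $\beta=0$, the exponents tend to $2$ and the constants stay bounded.
\end{proof}

\subsection{Stable solutions of degree one}

\begin{lemma}\label{l:upper}
If $u$ is a stable solution of \eqref{eq:EL} with $W\in L^2$ and degree one, then $\|W\|^2\le2\pi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:decay}, the maps $u_R=u(R\,\cdot)$ are bounded in $H^2_{loc}(\R^2\setminus\{0\})$ as $R\to\infty$. Along a sequence they converge in $H^1_{loc}\cap C^0_{loc}$ to a map $e^{i(\theta+\psi)}$. Since the degree is one, $\psi(t,\theta)$ is a single-valued $H^2_{loc}$ function on the cylinder $\R\times\mathbb S^1$. Lemma~\ref{l:decay} also gives
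\begin{align}\label{eq:lin}
\sup_{\tau\in\R}\int_{(\tau,\tau+1)\times\mathbb S^1}|\nabla\psi|^2\,dt\,d\theta<\infty.
\end{align}
For maps of the form $e^{i(\theta+\psi)}$ we have $L\,dx=\ell\,dt\,d\theta$, where
\begin{align}\label{eq:ell}
2\ell=\psi_t^2+(1+\psi_\theta)^2+\kappa X^2,\qquad X=\psi_t\cos\psi+(1+\psi_\theta)\sin\psi.
\end{align}

Let $\chi\in C_c^\infty(\R^2\setminus\{0\};\R)$. The variations $e^{i\varepsilon\chi}u_R$ do not change the potential energy. So the first variation of $\int L$ along them vanishes, and the second is nonnegative. Both properties pass to the limit. Thus $\psi$ is a stable critical point of $\int\ell$. It solves a uniformly elliptic scalar equation with quadratic growth in $\nabla\psi$ and belongs to $H^2_{loc}$, hence it is smooth.

We now use the Liouville argument of \cite{BCN,AC}. The linearized operator has the form $-\dv(\mathcal A\nabla\,\cdot)+V$, with $\mathcal A$ symmetric, bounded and uniformly elliptic. Being nonnegative, it annihilates some positive function $\phi$ on the cylinder, by the exhaustion argument of \cite{FS}. It also annihilates $\xi=\psi_t$ and $\xi=\psi_\theta$, so $\dv(\phi^2\mathcal A\nabla(\xi/\phi))=0$. This implies
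\begin{align*}
\int\eta^2\phi^2|\nabla(\xi/\phi)|^2\le C\int\xi^2|\nabla\eta|^2
\end{align*}
for all cut-off functions $\eta$. For $\eta=\eta_1(t/\tau)$ and $\tau\to\infty$, the right-hand side tends to $0$ by \eqref{eq:lin}. So $\psi_t$ and $\psi_\theta$ are constant multiples of $\phi$. As $\psi_\theta$ has zero mean on circles, it vanishes. Hence $\psi=\psi(t)$ is a monotone solution of
\begin{align}\label{eq:pend}
(1+\kappa\cos^2\psi)\ddot\psi=\kappa(1+\dot\psi^2)\sin\psi\cos\psi.
\end{align}
The quantity $H=2(\ell-\dot\psi\,\partial_{\dot\psi}\ell)=1+\kappa\sin^2\psi-(1+\kappa\cos^2\psi)\dot\psi^2$ is constant. Averaging \eqref{eq:poho} over radii in $(R,2R)$ and passing to the limit gives $\|W\|^2=2\pi H$.

Suppose that $H>1$. Then $\kappa\sin^2\psi\ge H-1$, so modulo $\pi$ the function $\psi$ stays in a compact subset of $(0,\pi)$. Its limits at $\pm\infty$ are equilibria of \eqref{eq:pend}, so both equal $\pi/2$. By monotonicity $\psi\equiv\pi/2$. The second variation in a direction $\chi(t)$ is then $2\pi\int\dot\chi^2-\kappa\chi^2\,dt$, which takes negative values. This contradiction shows that $H\le1$.
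\end{proof}

\section{Proofs of the theorems}\label{s:proof}

\subsection{Proof of Theorem~\ref{t:gap}}

After rescaling, and since $\|W_0\|^2=2\pi$, we must show that a solution of nonzero degree satisfying \eqref{eq:center} and $\|W\|^2\le2\pi$ is equal to $\pm U$.

\emph{Step 1: the region $|u|>1$.} No maximum principle is available, so we estimate $W_-=(|u|^2-1)_+$ directly. Since $G$ is orthogonal to $\nabla\dv u$, equation \eqref{eq:EL} gives $\ip{-\Delta u}{Wu}=\|\Delta u\|^2+\kappa\|G\|^2$. An integration by parts, justified by Lemma~\ref{l:apriori}, gives
\begin{align}\label{eq:Wm}
\ip{-\Delta u}{W_-u}=\int W_-|\nabla u|^2+\frac12\|\nabla W_-\|^2.
\end{align}
As $W_-=W_+-W$ and $\|W_+u\|\le\|W\|$, we deduce
\begin{align*}
\frac12\|\nabla W_-\|^2\le\|\Delta u\|\,\|W\|-\|\Delta u\|^2\le\frac14\|W\|^2\le\frac\pi2.
\end{align*}
The Sobolev inequality $4\pi\int\phi^2\le(\int|\nabla\phi|)^2$, applied to $\phi=W_-^2$, yields
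\begin{align*}
\int W_-^4\le\frac1\pi\|W_-\|^2\|\nabla W_-\|^2\le\int W_-^2,\qquad\text{hence}\qquad\int W_-^3\le\int W_-^2.
\end{align*}
On the other hand, \eqref{eq:Wm} is nonnegative and equals $\kappa\ip G{W_-u}-\|W_-u\|^2$ by \eqref{eq:EL}. Therefore
\begin{align*}
2\int W_-^3\le\int W_-^2+W_-^3=\|W_-u\|^2\le\kappa^2\|G\|^2.
\end{align*}
Finally, $\sigma^2|u|^2\le(1+2p)\sigma^2+W_-^3$ pointwise. This is clear where $|u|\le1$. Elsewhere $|\sigma|=W_-+W_0$, and $\sigma^2W_--W_-^3=W_0W_-(2W_-+W_0)\le2W_0\sigma^2\le2p\sigma^2$. We conclude that
\begin{align}\label{eq:sig}
\int\Big(\frac12+p\Big)\sigma^2\ge\frac12\|\sigma u\|^2-\frac{\kappa^2}4\|G\|^2.
\end{align}

\emph{Step 2: the curl vanishes.} Let $\lambda_0=9/7$ and $\lambda_n=1$ for $n\ge1$. Testing \eqref{eq:EL} with the divergence-free field $Y=\sum_n\lambda_nG_n\in L^2$ gives
\begin{align*}
0=(1+\kappa)\sum_n\lambda_ng_n^2+\ip Y{W_0u}+\ip Y{\sigma u}.
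\end{align*}
Adding $\kappa$ times this identity to \eqref{eq:id}, we find
\begin{align*}
0\ge\sum_{n\ge0}\left[\nu_n^2+\kappa(1+\kappa)\lambda_ng_n^2-\kappa I_n\right]+\int\Big(\frac12+p\Big)\sigma^2+\kappa\ip Y{\sigma u}.
\end{align*}
By \eqref{eq:sig}, the last two terms add up to at least $-\kappa^2\sum_n(\frac12\lambda_n^2+\frac14)g_n^2$. Define $\rho_n>0$ by $\frac14\rho_n^2=\lambda_n-\frac12\lambda_n^2-\frac14$. Then $\rho_n=1$ for $n\ge1$, and $\rho_0=\sqrt{41}/7>44/49$. Using \eqref{eq:modes},
\begin{align*}
0&\ge\sum_{n\ge0}\Big[\nu_n^2+\frac14\kappa^2\rho_n^2g_n^2+\kappa g_n^2-\kappa I_n\Big]\\
&\ge\kappa\sum_{n\ge0}\left[\rho_ng_n\nu_n+g_n^2-I_n\right]\ge\frac{2\kappa}{11}\|G\|^2.
\end{align*}
So $\omega$ is constant, and it is zero by Lemma~\ref{l:apriori}.

\emph{Step 3: conclusion.} Now Lemma~\ref{l:split} forces $\sigma=0$ and $N_k=0$ for all $k$. Thus $w_k=0$ for $|k|\ge2$, and $w_{\pm1}$ are constant. By \eqref{eq:Om}, the relations $\Omega_0=\Omega_1=\Omega_2=0$ say that $w_1$ is real, $u_0$ is constant, and $w_{-1}=0$. Finally \eqref{eq:center} gives $u_0=0$, and $\sigma=0$ gives $w_1=\pm1$.\qed

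\subsection{Proof of Theorem~\ref{t:main}}

Test functions are dense in $\mathcal H$, so $\int\det\nabla v=0$ for $v\in\mathcal H$. Hence \eqref{eq:null} gives
\begin{align*}
\Q\big[v(\cdot/\sqrt{1+\delta})\big]=(1+\delta)\,\mathfrak Q^0_{\rm rad}[v]-2\delta\int_{\R^2}(\curl v)^2\,dx.
\end{align*}
Nondegenerate stability for $\delta\in(-1,0]$ thus follows from the case $\delta=0$. Likewise, $\int L+F$ is the isotropic energy, which $U$ minimizes, plus the nonnegative term $\frac\kappa2\int\omega^2$, which vanishes at $U$. So $U$ is an entire minimizer. The second item follows from Lemma~\ref{l:upper} and Theorem~\ref{t:gap}.\qed

\subsection{Proof of Theorem~\ref{t:min}}

Let $u$ be an entire minimizer and $E(R)=\int_{B_R}L+F$. As in \cite{Sa,Sh}, we first bound the growth of $E$, and then compare $u$ with a configuration of simple vortices.

\emph{Step 1: $\liminf_{R\to\infty}RE'(R)<\infty$.} We use the averaged projections of \cite{HKL}. Let $R\ge4$ and $a\in B_{1/2}$. For $|z|\ge1$ set $\Pi_a(z)=z$. For $|z|<1$, let $\Pi_a(z)$ be the point where the ray from $a$ through $z$ meets $\mathbb S^1$, multiplied by $\min(1,R|z-a|)$. This map is Lipschitz, and
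\begin{align*}
&|\Pi_a(z)-z|\le C\big|1-|z|^2\big|,\qquad\int_{B_{1/2}}|\nabla\Pi_a(z)|^2\,da\le C\ln R,\\
&\int_{B_{1/2}}(1-|\Pi_a(z)|^2)^2\,da\le(|z|^2-1)_+^2+CR^{-2}.
\end{align*}
Let $1\le\tau\le R/4$. Let $\zeta_1(r)$ and $\zeta_2(r)$ increase linearly from $0$ to $1$ on $[R-2\tau,R-\tau]$ and $[R-\tau,R]$ respectively, and be constant on either side. Set
\begin{align*}
h=\zeta_1\,u(Re^{i\theta})+1-\zeta_1,\qquad v_a=(1-\zeta_2)\Pi_a(h)+\zeta_2h.
\end{align*}
Then $v_a=u$ on $\partial B_R$. Moreover $\int_{B_R}|\nabla h|^2\le C(\tau E'(R)+R/\tau)$ and $(|h|^2-1)_+\le|W(Re^{i\theta})|$. Where $\zeta_2>0$ we have $h=u(Re^{i\theta})$ and $|\Pi_a(h)-h|\le C|W(Re^{i\theta})|$. Comparing $u$ with $v_a$ and averaging over $a$, we obtain
\begin{align*}
E(R)\le C\ln R\,\left(\tau E'(R)+R/\tau\right).
\end{align*}

Suppose that $\dot E=RE'(R)\to\infty$, where $t=\ln R$. For large $R$ we may take $\tau=\max(1,\sqrt{R/E'})$. Since $E'\le CR$ by Lemma~\ref{l:apriori}, we get $E^2\le Ct^2\dot E$. Integrating $\dot E/E^2\ge1/(Ct^2)$ over $(t,\infty)$ gives $E\le Ct$, which contradicts $\dot E\to\infty$. This proves the claim. By \eqref{eq:poho} it follows that $W\in L^2$, so $u$ has a degree $d$.

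\emph{Step 2: upper bound.} Take $R\to\infty$ along a sequence with $RE'(R)\le C$. On $\partial B_R$ we can write $u=|u|e^{i(d\theta+\varphi)}$ with $\varphi$ bounded in $H^1(\mathbb S^1)$. Interpolate $|u|$ to $1$ in $B_R\setminus B_{R-1}$, and $\varphi$ to $0$ in $B_{R-1}\setminus B_{R/2}$. This costs a bounded energy.

Fix a map $v\colon\overline B_{1/2}\to\mathbb S^1$ equal to $e^{id\theta}$ on the boundary and smooth except at $|d|$ interior points $a_j$. Near $a_j$ we require it to equal $(x-a_j)/|x-a_j|$ if $d>0$, and its conjugate if $d<0$. Fill $B_{R/2}$ with $v(x/R)\min(1,\min_j|x-Ra_j|)$. Since $\curl e^{i\theta}=0$ and $(\curl e^{-i\theta})^2=r^{-2}\sin^22\theta$, minimality gives
\begin{align}\label{eq:up}
E(R)\le C+\begin{cases}\pi d\ln R&\text{if }d\ge0,\\ \pi(1+\kappa/2)|d|\ln R&\text{if }d<0.\end{cases}
\end{align}
If $d=0$ the energy is finite, so $\liminf RE'(R)=0$ and \eqref{eq:poho} gives $W=0$. Then $u$ is a bounded solution of a homogeneous elliptic system with constant coefficients, hence a constant. If $d=1$, Theorem~\ref{t:main} applies. It remains to exclude $|d|\ge2$.

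\emph{Step 3: lower bound.} For $|x|\ge R_0$ write $u/|u|=e^{i(\theta+\psi)}$, where now $\psi(t,\theta+2\pi)=\psi(t,\theta)+2\pi(d-1)$. Replacing $u$ by $u/|u|$ changes $L$ by $O(|W||\nabla u|^2+|\nabla W||\nabla u|)$, which is integrable by Lemma~\ref{l:decay}. So \eqref{eq:ell} gives
\begin{align}\label{eq:low}
E(R)\ge\pi d^2\ln R+\frac\kappa2\int_{\ln R_0}^{\ln R}\!\int_0^{2\pi}X^2\,d\theta\,dt-C.
\end{align}
Together with \eqref{eq:up}, this excludes $d\ge2$.

For $d\le-2$, let $\Gamma(\psi)=\frac12(3\operatorname{sgn}(\sin\psi)-\sin\psi)$. Expanding $(X+\Gamma)^2\ge0$ gives
\begin{align*}
X^2\ge-2\Gamma\cos\psi\,\psi_t-2\Gamma\sin\psi\,\psi_\theta-(\Gamma^2+2\Gamma\sin\psi).
\end{align*}
The first term is the $t$-derivative of the bounded function $\frac12\sin^2\psi-3|\sin\psi|$. The second has integral $2(1-d)\int_0^{2\pi}\Gamma(\psi)\sin\psi\,d\psi=(1+|d|)(12-\pi)$ on each circle. For the third, $\Gamma^2+2\Gamma\sin\psi\le\frac34(3-|\sin\psi|)(1+|\sin\psi|)\le3$. Since
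\begin{align*}
(1+|d|)(12-\pi)-6\pi-\pi|d|\ge36-11\pi>0\qquad\text{for }|d|\ge2,
\end{align*}
\eqref{eq:low} yields $E(R)\ge\pi(d^2+\kappa|d|/2)\ln R-C$. This contradicts \eqref{eq:up}.\qed

\appendix

\section{Bounds on the radial profile}\label{a:f}

We prove Lemma~\ref{l:f}. Let $c=q/(sp)$. Since $sp-q=(1-p)(1-s)$, we have $c<1$. The main point is that
\begin{align}\label{eq:c}
0\le c\le\frac4{11}.
\end{align}
At infinity $c\to0$. Near the origin, with $a=f'(0)^2$, equation \eqref{eq:ric} gives
\begin{align*}
s=ar^2\Big(1-\frac{r^2}4+O(r^4)\Big),\qquad p=1-\frac{r^2}4+\Big(\frac a6-\frac1{96}\Big)r^4+O(r^6),
\end{align*}
and therefore
\begin{align*}
c(r)=c(0)+\frac{13c(0)-3}{24}r^2+O(r^4),\qquad c(0)=1-\frac1{4a}.
\end{align*}
So $r=0$ can be neither a negative minimum of $c$, nor a maximum larger than $4/11$.

Let $r_*>0$ be a critical point of $c$, and put
\begin{align*}
z=1-s-p+c(r_*)sp=sp\,(c(r_*)-c).
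\end{align*}
At $r_*$ we have $z=\dot z=0$ and $\ddot z=-sp\,\ddot c$. The first two relations give
\begin{align*}
s=\frac{1-p}{1-cp},\qquad\frac p{W_0}=\frac1{1-cs},\qquad\dot p=-\frac{2ps(1-cp)}{1-cs}.
\end{align*}
By \eqref{eq:ric}, $\ddot s=2s\dot p+4p^2s$ and $\ddot p=-2p\dot p-2(1-p^2-\dot p)(1-ps/W_0)$. Inserting these in $\ddot z=-(1-cp)\ddot s-(1-cs)\ddot p+2c\dot s\dot p$, we find at $r_*$
\begin{align*}
\frac12\ddot z&=(1-p^2)(1-s-cs)-\dot p\,(1-cs-2p-cps)=\frac{(1-p)^2}{(1-c)(1-cp)}\,\Theta,\\
\Theta&=(1-c)\big((3-2c)p-c\big)-2cp^2(5-2c-3cp).
\end{align*}
If $c<0$ then $\Theta>0$, so $\ddot c<0$ and $r_*$ is not a minimum. If $c\ge4/11$, we use $5-2c-3cp\ge5(1-c)$ to get
\begin{align*}
\frac\Theta{1-c}\le(3-2c)p-c-10cp^2\le\frac{25p-4-40p^2}{11}<0,
\end{align*}
because $25^2<640$. Then $\ddot c>0$ and $r_*$ is not a maximum. This proves \eqref{eq:c}.

Let $h=W_0/p$. We have
\begin{align}\label{eq:h}
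1-p=s(1-cp),\qquad h=1-cs=\frac{1-c}{1-cp},\qquad\frac7{11-4p}\le h\le1,
\end{align}
which gives the first assertion of Lemma~\ref{l:f}.

The function $y=r^2p/(1-p)$ tends to $4$ as $r\to0$, and $p\dot y/y=1+3p-yh$ by \eqref{eq:ric}. Since
\begin{align*}
28-(1+3p)(11-4p)=(1-p)(17-12p)>0,
\end{align*}
$y$ decreases wherever $y>4$. It increases wherever $y\le1$. Hence
\begin{align}\label{eq:y}
1-p\le r^2p\le4(1-p).
\end{align}
Next, $p\frac d{dt}\ln(r^2p)=1+2p-p^2-r^2p\,h$. If $r^2p>9/4$, then $p<1/2$ by \eqref{eq:y}. On $[0,1/2]$ the polynomial $(1+2p-p^2)(11-4p)$ is increasing, with maximum $63/4$. So by \eqref{eq:h}, $r^2p$ decreases wherever it exceeds $9/4$. As it vanishes at $r=0$, we get $r^2p\le9/4$.

It follows that $\gamma=cs\sqrt{r^2p}\le\frac6{11}s$. Moreover
\begin{align*}
\frac\gamma{1-p}=\frac{c\sqrt{r^2p}}{1-cp}\le\frac{4\sqrt{r^2p}}{11-4p}\le\frac23.
\end{align*}
The last inequality follows from $r^2p\le9/4$ if $p\le1/2$, and from \eqref{eq:y} and $144(1-p)\le(11-4p)^2$ if $p\ge1/2$. Finally, by \eqref{eq:h} and \eqref{eq:y},
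\begin{align*}
\frac{s^2p}{r^2W_0^2}=\frac{s^2}{r^2p\,h^2}\le\frac{s^2}{(1-p)h^2}=\frac s{(1-c)h}\le\Big(\frac{11}7\Big)^2.
\end{align*}
This completes the proof of Lemma~\ref{l:f}.\qed

\end{document}
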